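# Defect solitons in dual-frequency PT lattices: stability proofs and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study analytically the linear stability of defect solitons (DSs) in a parity-time (PT) symmetric lattice with a dual-frequency real part. In shallow lattices, the fundamental DSs are stable throughout the semi-infinite gap, from zero to infinite power, when the gain-loss strength satisfies $|W_0|<1/16$ and the defect strength satisfies $\varepsilon>-0.1$. Neither constant can be improved. For depths up to $V_0=3$ we reduce high-power stability to a linear condition, which we verify for weak gain and loss. We also show that the fourth gap breaks PT symmetry below the previously reported threshold, and that deep defects support stable dipole solitons in the semi-infinite gap.

## 1. Introduction

A PT-symmetric potential can have a real spectrum despite gain and loss [1], and PT optical lattices support families of solitons [2,3]. The stability of these families has been mapped numerically in simple lattices [4] and in superlattices with and without defects [5–7].

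Meng, Liu and Li [5] considered a dual-frequency lattice of depth $V_0=3$ with one defect. They found that DSs with even real part and odd imaginary part (SADSs) are stable in the semi-infinite (SI) gap for positive defects, and lose stability at low power for negative ones. They also reported that DSs of the opposite parity (ASDSs) are unstable in the SI gap for every defect, and that the band spectrum is real for $W_0<0.1$.

Rigorous work on such equations covers existence by bifurcation [8,9] and the Krein signature of isolated eigenvalues [10]. For real potentials there are stability theories for narrow lattice solitons [11] and point defects [12,13]. We know of no proof that a soliton in a continuous PT lattice with gain and loss is linearly stable. The Hamiltonian eigenvalue count is unavailable, and complex eigenvalues could emerge at any of infinitely many gaps whose widths tend rapidly to zero.

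Here we control all gaps at once, by replacing the soliton with an exact transfer matrix and counting real zeros near each gap. This gives the band structure (Theorem 1), a high-power criterion (Theorem 2), stability of the entire fundamental branch with sharp thresholds (Theorem 3), and stable ASDSs (Theorem 4). No simulations are used.

## 2. Theoretical modeling

The field obeys

$$iq_z+q_{xx}+|q|^2q+R(x)q=0,\qquad R=V_0[V(x)+iW_0\sin2x],\tag{1}$$

with $V_0>0$ and

$$V=\begin{cases}V_p=\cos^2x\,\sin^22x,&|x|\ge\pi/2,\\ d\cos^2x,&|x|<\pi/2,\end{cases}\qquad d=0.6+\varepsilon.\tag{2}$$

Equation (2) of [5] is printed with a shift by $\pi/2$, which would make $V$ discontinuous. We use the unshifted form, in which [5] computes the bands. The shift does not affect the band spectrum.

Let $H=-\partial_x^2-R$, let $H_0$ be the same operator with $V_p$ in place of $V$, and let $\Theta f(x)=f^*(-x)$. A soliton $q=ue^{-ibz}$ solves $Hu-|u|^2u=bu$ and has power $\int|u|^2dx$. It is an SADS if $\Theta u=u$ and an ASDS if $\Theta u=-u$.

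Adding $fe^{-i\omega z}+g^*e^{i\omega^*z}$ to $u$ and linearizing gives

$$(H-E)f=2|u|^2f+u^2g,\qquad(H^*-E')g=u^{*2}f+2|u|^2g,\tag{3}$$

where $E=b+\omega$ and $E'=b-\omega$. As in [5], *stable* means that the whole spectrum in $\omega$ is real.

The spectrum is invariant under $\omega\to\omega^*$ and $\omega\to-\omega$, so we take $\operatorname{Re}\omega\ge0$. It contains the phase mode $\omega=0$. Its essential part is $\pm(\operatorname{spec}H_0-b)$, and if this is real, any nonreal spectrum consists of eigenvalues. We often use the familiar consequence of conjugation symmetry that a simple real zero stays real under perturbation. We write $A\asymp B$ if $A/B$ lies between two positive constants, and pass to subsequences without comment.

## 3. Analytical results and discussion

### 3.1 Band spectrum

The periodic and antiperiodic eigenvalues of $H_0$ consist of a lowest one, $E_*$, and a pair near each $n^2$, $n\ge1$. Call the lattice *regular* if they are all real and simple, and the eigenfunctions of the $n$th pair have the form

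$$Ae^{inx}+Be^{-inx}+O(V_0/n),\qquad|A|\asymp|B|\asymp1,$$

uniformly in $n$. The remainder is measured by $\|\psi\|_\infty+\|\psi'\|_\infty/n$. A regular lattice has real spectrum, because a PT-symmetric Hill operator has real spectrum exactly when its periodic and antiperiodic eigenvalues are real [14, Theorem 1(c)].

**Theorem 1.**

(a) The lattice is uniformly regular for $V_0\le3$, $|W_0|\le0.05$.

(b) For fixed $|W_0|<1/16$, it is uniformly regular for small $V_0$.

(c) Its spectrum is nonreal, and every soliton is unstable, if $V_0=3$ and $0.09\le|W_0|\le0.125$. The same holds for fixed $|W_0|>1/16$ and small $V_0$.

*Proof.* We use sums over walks, as Djakov and Mityagin did for one and two harmonics [15].

*Step 1: reduction.* Put $v=V_0/64$, $a=1+8W_0$ and $a'=2-a$. For $\psi=\sum\psi_je^{i(2j-n)x}$ and $E=n^2-V_0/4+4\zeta$, the equation $H_0\psi=E\psi$ becomes

$$[j(n-j)+\zeta]\psi_j=v\sum_lc_l\psi_{j-l},\qquad c_1=-a,\ \ c_{-1}=-a',\ \ c_{\pm2}=2,\ \ c_{\pm3}=1,\tag{4}$$

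with all other $c_l$ zero. Assume $V_0\le3$ and $|W_0|\le1/8$. Then $\sum c_l^2\le14$, and the convolution has $\ell^2$ norm at most 6 because $0\le V_p\le16/27$. Hence all eigenvalues lie in the discs $|\zeta|\le6v$. There is one for $n=0$, necessarily real, and there are two for each $n\ge1$.

Take $\zeta$ real. Set $h_j=v/[j(n-j)+\zeta]$ for $j\ne0,n$, set $h_0=h_n=0$, and let $h=\max|h_j|$. Define $X_j=X_j(a)$ by

$$X_j=\sum_lc_l\psi_{j-l},\qquad\psi_0=1,\qquad\psi_j=h_jX_j\quad(j\ne0).$$

Thus $X_j$ sums the walks from 0 to $j$, with weight $c_l$ for each step and $h_i$ for each intermediate vertex. By Cauchy–Schwarz, walks with at least $p\ge2$ steps contribute at most

$$14h(6h)^{p-2}/(1-6h).\tag{5}$$

Eliminating all modes except $0$ and $n$ from (4), and using the reflection $j\to n-j$ and reversal of walks, gives

$$(\zeta-vX_0)^2=v^2X_n(a)X_n(a').\tag{6}$$

The squared ratio of the two retained coefficients is $X_n(a)/X_n(a')$. The other modes are $O(h)=O(V_0/n)$, since $h\sum|c_l|=8h<0.6$ and steps have length at most 3.

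By (5), $|X_j-c_j|$ is at most $1.5$ for $n=2$, $0.46$ for $n=1,3$, and $0.27$ for $n\ge4$. So the left side of (6) exceeds the right side at $\zeta=\pm6v$ and vanishes in between. There are therefore two distinct real roots if $X_n(a)X_n(a')>0$, and none if this product is negative.

For $n\le3$ these bounds prove regularity. For $n\ge4$, only $|\zeta|\le0.6v<0.03$ matters. It remains to show that $X_n(a)>0$ and $X_n(a)\asymp X_n(a')$ there.

*Step 2: the vertex 4.* Two-step walks to 4 contribute $4h_2-a(h_1+h_3)$. The three-step walks are the permutations of $(1,1,2)$, $(3,2,-1)$ and $(3,3,-2)$.

For $n=4$ we have $h\le0.0158$, and $h_2/h$, $h_5/h$, $h_6/h$ are within $0.002$, $0.01$, $0.004$ of $3/4$, $-3/5$, $-1/4$. Summing these walks and applying (5) with $p=4$ gives

$$|X_4/h-(3-2a)-hZ|\le0.15,\qquad0\le Z\le5.01a^2+1.3a'+1.02.$$

Thus $X_4\ge0.05h$ for $a\le1.4$, and $X_4<0$ for $1.72\le a\le2$. For any fixed $W_0$, the same expansion gives $X_4/h=3-2a+O(V_0)$. This proves (c) and settles $n=4$.

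For $n\ge5$ we have $h\le0.0473/(n-1)$, and the $(1,1,2)$ walks are positive. Bounding the rest in modulus,

$$\frac{X_4}h\ge2-\frac{4a}3+\frac2{n-2}-\frac{2a}{3(n-3)}-|\zeta|-(12a'+12.5)h.$$

For $a\le1.4$ this exceeds $0.1+0.6/(n-2)-0.94/(n-1)>0.01$. For $a<3/2$ it is at least $2-4a/3-O(V_0)$. So $X_4\asymp h$ in cases (a) and (b).

*Step 3: positivity.* Let $n\ge5$ and $1/2\le a\le3/2$. For $5\le j\le n$, solve for the $\psi_i$ with $i>j$ in terms of $\psi_{j-2},\psi_{j-1},\psi_j$ and substitute in $X_j$. The three source vectors have norms at most $1,\sqrt5,2.7$, and the vector of backward steps has norm at most $2.7$. Hence

$$X_j=\theta_jY_j,\qquad Y_j=\psi_{j-3}+B_j\psi_{j-2}-A_j\psi_{j-1},\tag{7}$$

with $|\theta_j-1|\le8h^2$, $|B_j-2|\le3h$ and $|A_j-a|\le7h$. In particular $1.96\le B_j\le2.04$ and $0<A_j\le1.6$.

We have $h_j\ge h/j$ for $0<j<n$. Estimate (5) gives $X_2,X_3\ge0.82$ and $0.5h\le X_5\le5.1h$. If $n\ge6$, (7) then gives $0.1h\le Y_6=O(h)$.

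Let $7\le j\le n$ and suppose $\psi_2,\dots,\psi_{j-1}>0$. Then

$$Y_{j-1}\le\psi_{j-4}+2.04\psi_{j-3},\qquad Y_{j-2}\ge1.96\psi_{j-4}-1.6\psi_{j-3}.$$

Since $h_{j-1}\le2h_{j-2}$, eliminating $\psi_{j-4}$ yields

$$\psi_{j-1}\le1.03\psi_{j-2}+3h\psi_{j-3},\qquad Y_j\ge(1-5h)\psi_{j-3}+0.3\psi_{j-2}.\tag{8}$$

By induction $X_n>0$.

*Step 4: comparison.* Put $\chi=10^{-4}$, $m_j=\min(j,n-j)$ and $\sigma_j=\chi(m_j/m_0)^{2/3}$, where $m_0$ is a large constant. We claim that

$$\psi_j\ge\sigma_j\psi_{j+1},\qquad\psi_j\ge(5\sigma_j^2/\chi)\psi_{j+2}\qquad(7\le j\le n-3).\tag{9}$$

Equations (7) and (8) give $\psi_{j+1}\le23\psi_j$, which proves (9) when $m_j\le m_0$.

Otherwise use induction. Write $\sigma=\sigma_j$ and suppress factors $1+O(1/m_j)$. A convex combination of the two hypotheses at $j-3$ gives $\psi_{j-3}\ge(\sigma-\chi)\psi_{j-2}+5\sigma\psi_{j-1}$. Hence

$$Y_j\ge(\sigma+\chi)(\psi_{j-2}+2.04\psi_{j-1})\ge(\sigma+\chi)Y_{j+1}.$$

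Also $Y_j\ge(5\sigma^2/\chi+0.3\sigma)\psi_{j-1}$ and $Y_{j+2}\le\psi_{j-1}+O(m_j^{-2})Y_j$. In both inequalities of (9) we thus gain a relative amount of order $1/\sigma$. We lose $O(1/m_j+\sigma^2/m_j^2)=O(1/(\sigma m_0))$. For large $m_0$ the induction closes.

It follows that $X_j=(1+\delta_j)(\psi_{j-3}+2\psi_{j-2})$ for $j\ge7$, with $1+\delta_j\asymp1$ and

$$\sum_j|\delta_j|\le C\sum_j\big[h+(1+m_j)^{-4/3}\big]\le C.$$

So $X_n$ is comparable to the solution of the positive recursion with $\delta_j=0$ and $\psi_4=\psi_5=\psi_6=h^2$. That solution does not depend on $a$. For $n\le6$ we already have $X_n\asymp h$. ∎

At $V_0=3$ the first PT transition therefore lies between $0.05$ and $0.09$, not at $0.1$. The nonreal spectrum found here is at the fourth gap, near $E=15$, far above the two gaps studied in [5].

### 3.2 A test for complex eigenvalues

Suppose $|u|\le C\eta e^{-\eta|x|/2}$. Consider $E$ for which the solutions of $H\varphi=E\varphi$ are $O(e^{\eta|x|/10})$ and $E'\notin\operatorname{spec}H^*$. With $G$ the causal Green function of $H-E$, write (3) as

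$$f=\varphi+\int_{-\infty}^xG(x,x')(2|u|^2f+u^2g)\,dx',\qquad g=(H^*-E')^{-1}(u^{*2}f+2|u|^2g).\tag{10}$$

This has the form $F=(\varphi,0)+\mathcal KF$. The operator $\mathcal K$ is compact on continuous pairs with norm $\sup e^{-\eta|x|/4}|F|$.

Suppose $1-\mathcal K$ is invertible. Then $f$ approaches $\varphi$ at $-\infty$ and another solution $S(E)\varphi$ at $+\infty$, with errors $O(e^{-\eta|x|/2})$. This rate determines both solutions uniquely. The $2\times2$ matrix $S$, acting on Cauchy data at 0, is analytic in $E$, even across bands and their edges. Since $\Theta$ exchanges the two ends, $S(E^*)\Theta S(E)=\Theta$. In our applications $\det S\to1$.

Let $M$ be the transfer matrix of $H_0$ across $[-\pi/2,\pi/2]$. Let $T$ be that of $H$, with $S/\sqrt{\det S}$ inserted at 0. Define

$$\Delta=\tfrac12\operatorname{tr}M,\qquad t=\tfrac12\operatorname{tr}T,\qquad m=\tfrac12\operatorname{tr}[T(M-\Delta)].$$

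These are real for real $E$. Off the bands, let $\lambda$ be the eigenvalue of $M$ with $|\lambda|<1$. An eigenvalue of (3) occurs exactly when $T$ maps the range of $M-\lambda$ into its kernel. This says that $m+(\Delta-\lambda)t=0$, and implies

$$\Pi:=m^2+(1-\Delta^2)t^2=0.\tag{11}$$

Call $H$ *nondegenerate* if its eigenvalues off the bands are real and algebraically simple, and if, for $S=I$, the functions $t,m$ have no common zero on the closed bands.

For $W_0=0$ and $V_0\le3$, every defect is nondegenerate. The eigenvalue condition holds by self-adjointness. By evenness, $t=0$ makes $T$ off-diagonal, with entries of product $-1$. On a band, $M-\Delta$ is off-diagonal with entries of product $\Delta^2-1\le0$, and it is nonzero by Theorem 1. Hence $m\ne0$.

For $E=k^2$ we use the amplitudes $(A,B)$ defined by $\varphi=A+B$ and $\varphi'=ik(A-B)$. Then

$$M=\Delta+iN,\qquad N=\begin{pmatrix}s&\beta\\-\gamma&-s\end{pmatrix},\qquad1-\Delta^2=s^2-\beta\gamma.$$

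PT symmetry makes $s,\beta,\gamma$ real for real $k$, and $T$ has the same structure.

Consider uniformly regular lattices with $V_0/n\to0$, and let $k_0^2$ be an edge of the $n$th gap. The matrix $N(k_0)$ is nonzero and annihilates a vector with $|A|\asymp|B|$. With $\sigma=|s(k_0)|=O(V_0/n)$, this gives $|\beta|\asymp|\gamma|\asymp\sigma$ and $\beta\gamma=\sigma^2$ at $k_0$. Near $n$ we have $M=\operatorname{diag}(e^{i\pi k},e^{-i\pi k})+O(V_0/n)$. So, for $k-n\to0$, Cauchy estimates give

$$s-s(k_0)=(-1)^n\pi(k-k_0)(1+o(1)),\qquad|\beta-\beta(k_0)|+|\gamma-\gamma(k_0)|=o(|k-k_0|).\tag{12}$$

**Lemma 1.** Along a sequence of uniformly regular lattices, (3) cannot have nonreal eigenvalues $E_j=k_j^2$ in either of the following situations.

(i) $E_j\to E_\infty$, and $M,T$ converge uniformly near $E_\infty$. In the limit, $E_\infty$ lies on a band, $1-\Delta^2$ has at most a simple zero there, and $t,m$ do not both vanish there.

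(ii) $|k_j|\ge c>0$ and $V_0/|k_j|\to0$. On discs of fixed radius about $k_j$, $S=\operatorname{diag}(e^{i\theta},e^{-i\theta})+o(1)$ in the amplitudes, with $\operatorname{Im}\theta$ bounded.

*Proof.* (i) By (11), the limit of $\Pi$ has at most a simple zero at $E_\infty$. A conjugate pair of zeros cannot converge to it.

(ii) Suppose first that $|\operatorname{Im}k_j|$ stays away from zero. By a Neumann series, the solutions decaying at the two ends have amplitudes at 0 proportional to $(1,o(1))$ and $(o(1),1)$. The matrix $S$ cannot map one to the other.

Otherwise, (11) gives $\Pi=\sin^2\pi k+o(1)$. Thus $k_j-n\to0$ for some integers $n\ge1$, and $\Pi$ has exactly two zeros in a small fixed disc about $n$. It suffices to show that one is real.

Let $s_1,\beta_1,\gamma_1$ be the entries of $T$ corresponding to $s,\beta,\gamma$, so that $\beta_1,\gamma_1=o(1)$. Put $\rho=(\beta_1\gamma+\gamma_1\beta)/2$ and $\alpha=t^2+s_1^2=1+o(1)$. Then $m=\rho-ss_1$, and

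$$\alpha\Pi=(\alpha s-s_1\rho)^2+t^2(\rho^2-\alpha\beta\gamma).$$

On the real interval $|k-k_0|\le\sigma$, (12) shows that $\rho=o(\sigma)$, that $\beta\gamma=\sigma^2(1+o(1))$, and that $\alpha s-s_1\rho$ changes sign. Where it vanishes, $\Pi\le0$. Since $\Pi(k_0)=m^2\ge0$, there is a real zero. ∎

### 3.3 SADSs at high power

Set $\eta^2=-b-V_0d$, $y=\eta x$, $\Omega=\omega/\eta^2$ and $Q=\sqrt2\operatorname{sech}y$.

**Lemma 2.** Let $V_0,W_0,d$ be bounded, let $\eta\ge\eta_0>0$, and let $V_0/\eta$ be sufficiently small.

(a) There is a locally unique SADS $u=\eta\phi(\eta x)$, the *fundamental* one, with $|\phi-Q|\le CV_0\eta^{-3}e^{-|y|/2}$.

(b) Its eigenvalues near $\Omega=0$ are $\omega=0,0,\pm\omega_0$, where $\omega_0^2$ is real and

$$\omega_0^2=-V_0\Gamma(\eta)+O(V_0^2\eta^{-2}),\qquad\Gamma(\eta)=\int V''(y/\eta)\operatorname{sech}^2y\,dy.\tag{13}$$

(c) For $\Omega=1+\kappa^2$ with $|\operatorname{Im}\kappa|\le1/40$, the matrix $S$ exists and

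$$S=\begin{pmatrix}\cos\theta&\sin\theta/(\eta\kappa)\\-\eta\kappa\sin\theta&\cos\theta\end{pmatrix}+O(V_0/\eta),\qquad\theta=-4\arctan\kappa,\tag{14}$$

in the norm $|\varphi(0)|+|\varphi'(0)|/(1+|E|^{1/2})$.

*Proof.* (a) The equation is $-\phi''+\phi-r\phi=|\phi|^2\phi$, with $r=\eta^{-2}[R(y/\eta)-R(0)]$. Here $\|r\|_\infty=O(V_0\eta^{-2})$ and $|r|\le C\ell|y|$, where $\ell=V_0\eta^{-3}$.

The operators $L_\pm=-\partial_y^2+1-(2\pm1)Q^2$ have kernels spanned by $Q'$ and $Q$. So $L_+$ is invertible on even functions and $L_-$ on odd ones, also with the weight $\cosh(y/2)$. The implicit function theorem applies in the weighted $H^2$ space of functions with $\Theta\phi=\phi$.

(b) For $r=0$ the spectrum is $\{0\}\cup(-\infty,-1]\cup[1,\infty)$, and 0 has algebraic multiplicity four [16,17]. The symmetries and the phase mode give the stated form of the four perturbed eigenvalues.

Write the linearization in real form, with unperturbed generator $\mathcal A=\left(\begin{smallmatrix}0&L_-\\-L_+&0\end{smallmatrix}\right)$, perturbation $\mathcal B$, and Riesz projection $P$ of $\mathcal A$ at 0. The norm of $\mathcal B$ is small, and $\mathcal BP$ and $P\mathcal B$ are $O(\ell)$. The perturbed invariant subspace is therefore a graph of norm $O(\ell)$ over the range of $P$. On it the generator is similar to $\mathcal AP+P\mathcal BP+O(\ell^2)$. Taking the trace of the square,

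$$-\omega_0^2/\eta^4=\operatorname{tr}(\mathcal AP\mathcal B)+O(\ell^2).$$

The Jordan chains are $(0,-yQ/2)\mapsto(Q',0)$ and $((Q+yQ')/2,0)\mapsto(0,Q)$. The functionals dual to their first members are $(0,Q')$ and $(Q,0)$. So the trace equals $\langle Q,\delta L_-Q\rangle-\langle Q',\delta L_+Q'\rangle$. Up to $O(\ell^2)$,

$$\delta L_\pm=-\operatorname{Re}r-(4\pm2)Q\phi_1,\qquad L_+\phi_1=Q\operatorname{Re}r,\qquad\phi_1=\operatorname{Re}\phi-Q.$$

Since $L_+Q=-2Q^3$, the first term vanishes. Since $L_+Q''=6QQ'^2$, the second contributes $\int\operatorname{Re}r\,(Q'^2+QQ'')\,dy$. As $V'$ is Lipschitz, two integrations by parts give (13).

(c) For $r=0$, system (3) has Kaup's solutions [16]

$$\big((\mu+\tanh y)^2,-\operatorname{sech}^2y\big)e^{-\mu y},\qquad\big(-\operatorname{sech}^2y,(\nu+\tanh y)^2\big)e^{-\nu y},\tag{15}$$

with $\mu^2=1-\Omega=-\kappa^2$ and $\nu^2=1+\Omega$. Either sign of $\mu$ and $\nu$ is allowed, and at $\mu=0$ we add the $\mu$-derivative.

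A kernel element of $1-\mathcal K$ decays at $-\infty$, with $f=O(e^{-|y|/2})$. It must be the solution that behaves as $e^{\nu y}$ there, with $\operatorname{Re}\nu>1.4$. That solution grows as $(\nu-1)^2e^{\nu y}$ at $+\infty$, so the kernel is trivial. Since $\|\mathcal K\|=O(1/|\kappa|)$ for large $\kappa$, the inverse is uniformly bounded. The first family in (15) gives the matrix in (14).

By Gronwall's inequality and a Neumann series, restoring $r$ preserves the growth bound. It changes $\mathcal K$ and $S$ by $O(V_0\eta^{-2})$, with data measured by $|\varphi|+|\varphi_y|/(1+|\kappa|)$. Since $\eta^2\kappa^2=E+V_0d$, passing to the stated norm costs a factor $O(\eta)$. ∎

Formula (13) extends the drift law for real lattices [11] to complex ones. Note that $\Gamma(\eta)\to-4d$ as $\eta\to\infty$.

**Theorem 2.** For any $V_0,W_0,d$, the fundamental SADS exists for all large $-b$, with power asymptotic to $4\sqrt{-b}$. For all sufficiently large $-b$:

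(a) it is unstable if $d<0$ or if $H$ has nonreal spectrum;

(b) it is stable if $d>0$, $V_0\le3$, $|W_0|\le0.05$ and $H$ is nondegenerate.

Moreover, for every $V_0\le3$ and $d>0$ there are $W_*>0$ and $b_*$ such that it is stable whenever $|W_0|<W_*$ and $b<b_*$.

*Proof.* Existence and the case $d<0$ follow from Lemma 2. Nonreal bands always cause instability. By (14), $S\to I$ on bounded sets of $E$ as $\eta\to\infty$. So a nonreal eigenvalue of $H$ persists, by Hurwitz's theorem applied to $m+(\Delta-\lambda)t$. This proves (a).

For (b), suppose there are nonreal eigenvalues along a sequence $\eta\to\infty$. By (13), the four small eigenvalues are real. The scaled operator converges in norm to the one with $r=0$, and $\operatorname{Im}\Omega$ is bounded. Hence $\Omega=1+\kappa^2$ with $\operatorname{Im}\kappa\to0$, and (14) applies.

Lemma 1(ii) excludes $|E|\to\infty$, and Lemma 1(i) excludes a limit on a band. A limit off the bands is an eigenvalue of $H$, hence a simple real zero of $m+(\Delta-\lambda)t$. The nearby zero is then real, a contradiction.

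For the last assertion, let $W_0\to0$ along the sequence as well. The limiting operator is nondegenerate by Section 3.2. ∎

### 3.4 SADSs in the whole semi-infinite gap

Let $\varpi(y)=\tanh y\operatorname{sech}^2y$ and define

$$J(\eta)=\int_0^{\pi/2}\sin2x\,\varpi(\eta x)\,dx,\qquad d_*(\eta)=\frac1{J(\eta)}\int_{\pi/2}^\infty V_p'(x)\,\varpi(\eta x)\,dx.$$

Integration by parts gives $\Gamma=4\eta^2J\,(d_*-d)$. We also write $D=V-V_p$, so that $\int D\,dx=\pi(2d-1)/4$.

**Theorem 3.** Fix $|W_0|<1/16$ and $d$.

(a) If $d>1/2$, that is $\varepsilon>-0.1$, then for all sufficiently small $V_0$ the fundamental SADSs form a continuous branch on $-\infty<b<b_1$. Here $b_1$ is an eigenvalue of $H$ at which the power tends to zero. Every soliton on the branch is stable.

(b) For fixed $b<0$ and small $V_0$, the fundamental SADS is stable if $d>d_*(\sqrt{-b})$ and unstable if $d<d_*(\sqrt{-b})$. Also $d_*<1/2$ and $d_*(0+)=1/2$.

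Part (b) and Theorem 1(c) show that the constants $-0.1$ and $1/16$ in (a) are sharp.

*Proof. Step 1: the function $d_*$.* Let $e(x)=\operatorname{sech}^2\eta x$. Then $\Gamma/\eta=\int V_p''e+\int De''$, and Fourier transformation gives

$$\int V_p''e\,dx=-\frac\pi{\eta^2\sinh(\pi/\eta)}\Big[1-\frac8{\cosh(\pi/\eta)}-\frac{27}{4\cosh^2(\pi/\eta)-1}\Big].$$

Thus $\Gamma=-\frac\pi2(2d-1)\eta^3+O(\eta^5)$, and $d_*(0+)=1/2$.

Take $d=1/2$ and $\eta\le1$. The displayed integral is negative. On $[0,\pi/2]$,

$$D_1(x):=\int_0^xD=\tfrac1{24}\sin2x\,(1+\cos2x)(1+2\cos2x).$$

This changes from positive to negative at $\pi/3$, and $\int_0^{\pi/2}xD_1=\frac\pi4(\frac1{16}-\frac1{32}+\frac1{144})>0$. The function $e'''(x)/x=8\eta^3\varpi(\eta x)(2-3\tanh^2\eta x)/x$ is positive and decreasing up to a point beyond $\pi/3$, and negative afterwards. Comparing it with its value at $\pi/3$ gives $\int De''=-2\int_0^{\pi/2}D_1e'''<0$. So $d_*<1/2$.

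For $\eta\ge1$, integration by parts bounds $Jd_*$ by $\frac{16}{27}\varpi(\eta\pi/2)$. The ratio $J/\varpi(\eta\pi/2)$ increases with $\eta$, because $y\varpi'/\varpi$ decreases. Now $\varpi>0.26$ on $[\pi/8,3\pi/8]$ and $\varpi(\pi/2)<0.146$. So at $\eta=1$ the ratio exceeds $0.7\cdot0.26/0.146>32/27$. Again $d_*<1/2$.

*Step 2: $\eta$ bounded below.* Let $V_0\to0$ with $\eta\ge\eta_0$. Equation (13) gives the instability in (b), and it gives $\omega_0^2>0$ in the cases claimed to be stable.

As in Theorem 2, any other nonreal eigenvalue has $\operatorname{Im}\kappa\to0$. Lemma 1(ii) excludes it unless $E\to0$. In the limit, $E=0$ is a simple band edge with $t=1$, so Lemma 1(i) excludes this too. It remains to treat small $\eta$ with $d>1/2$.

*Step 3: existence of wide solitons.* Redefine $\eta^2=E_*-b$, which changes $\eta^2$ by $O(V_0)$. Put

$$\tau=\frac{\pi V_0(2d-1)}{8\eta},$$

and restrict to $\tau\le2$. Then $V_0=O(\tau\eta)$.

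Let $p=\Theta p=1+O(V_0)$ be the periodic eigenfunction at $E_*$. Substituting $u=\eta\sqrt\Lambda\,p(x)w(\eta x)$ gives

$$-(p^2w')'+p^2(1-\eta^{-2}V_0D)w=\Lambda p^2|p|^2|w|^2w,\qquad w(0)=1,\tag{16}$$

where $p$ and $D$ are evaluated at $y/\eta$. As a map from $H^1$ to $H^{-1}$, both weighted by $\cosh(y/2)$, this differs by $O(\tau\eta^{1/2})$ from the point-defect equation

$$-w''+w-2\tau\delta(y)w=\Lambda|w|^2w.$$

The latter has the solution $w=(\cosh y+\tau\sinh|y|)^{-1}$, $\Lambda=2(1-\tau^2)$.

For $\Theta w=w$ and $\Lambda\in\mathbb R$, the linearization in $(w,\Lambda)$ is Fredholm of index zero. Let $(\dot w,\dot\Lambda)$ be in its kernel. The odd part $\operatorname{Im}\dot w$ is a multiple of $w$ on $y>0$, hence zero. The even part has zero Cauchy data at $0+$. Pairing its equation with $w'$ on $y>0$ gives $\dot\Lambda=0$, and then $\dot w=0$.

The implicit function theorem therefore solves (16), uniformly for $\tau\le2$, with error $O(\tau\eta^{1/2})$. For small $V_0$, local uniqueness joins this solution to that of Lemma 2 at a small fixed $\eta$. As $b$ increases, $\Lambda$ first vanishes at $\tau=1+o(1)$, which defines $b_1$.

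*Step 4: bounded $\Omega$.* Suppose nonreal eigenvalues occur along a sequence $\eta\to0$, with $\tau\to\tau_\infty\in[0,1]$. Write (3) as $F=\mathcal G\mathcal MF$, where

$$\mathcal G=\operatorname{diag}\big((H_0-E)^{-1},(H_0^*-E')^{-1}\big),\qquad\mathcal M=V_0D\,I+\begin{pmatrix}2|u|^2&u^2\\u^{*2}&2|u|^2\end{pmatrix}.$$

Near $E_*$, analytic perturbation theory gives Bloch solutions $e^{\mp\xi x}(1+O(V_0))$, with $E_*-E=\xi^2(1+O(V_0))$ and Wronskian $2\xi(1+O(V_0))$. Use $\mu,\nu$ from (15), with nonnegative real parts. For bounded $\Omega$ and $\mu$ away from 0, the scaled kernels of $\mathcal G$ are

$$\frac{e^{-\mu|y-y'|}}{2\mu},\qquad\frac{e^{-\nu|y-y'|}}{2\nu},$$

up to $O(V_0)e^{(|y|+|y'|)/10}$. They continue analytically to $\operatorname{Re}\mu>-1/20$, with a rank-one pole at $\mu=0$.

Let $\mathcal D=\det(1-\mathcal G\mathcal M)$. Then $\mu\mathcal D$ is analytic and is real for real $\mu$. Hadamard's inequality in the Fredholm series, with the maximum principle near $\mu=0$, gives

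$$\mu\mathcal D=\mu\mathcal D_\tau+O(\tau\eta^{1/2}),$$

where $\mathcal D_\tau$ is the determinant for the point defect.

By the Jost–Pais identity [18], $\mathcal D_\tau$ is the Wronskian determinant of the normalized Jost solutions, divided by its free value $4\mu\nu$. As in [13], the solutions on $y>0$ are (15) shifted by $\operatorname{artanh}\tau$. If they form the columns of $\Phi$, evenness gives the Wronskian $4\det\Phi(0)\det[\Phi'(0+)+\tau\Phi(0)]$. Hence

$$\mu\mathcal D_\tau=-\frac{\Omega^2(\mu+\tau)(\nu+\tau)\big[(\mu+\tau)^2(\nu+\tau)^2-(1-\tau^2)^2\big]}{\nu(\mu+1)^4(\nu+1)^4},\tag{17}$$

with $\tau=1$ included by continuity.

Put $\varsigma=\mu+\nu$, so that $\operatorname{Re}\varsigma>0$. The bracket equals $\frac14\varsigma(\varsigma+2\tau)(\varsigma^2+2\tau\varsigma-4+4\tau^2)$. It can vanish only at $\varsigma=\sqrt{4-3\tau^2}-\tau$. There $\mu$ is real and

$$\Omega^2=\varsigma^2(1-\varsigma^2/4)=4\tau+O(\tau^2).$$

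For $\tau>0$ this zero is simple. The factor $\mu+\tau$ adds only a simple zero at $\mu=0$ when $\tau=0$. Simple zeros stay real, so our sequence must have $\Omega\to0$.

Near $\Omega=0$, the function $\mathcal D$ is even in $\Omega$ and vanishes at 0. If $\tau_\infty>0$, this double zero is the only one nearby. If $\tau_\infty=0$, the only other zeros have $\Omega^2$ real and equal to $4\tau+O(\tau^2+\tau\eta^{1/2})>0$. Both cases contradict nonreality.

*Step 5: unbounded $\Omega$.* Since $\|\mathcal M\|_{L^1}=O(\eta)$, an eigenvalue requires the kernel of $\mathcal G$ to reach size $c/\eta$. The kernel of $(H_0-k^2)^{-1}$ is

- $O(|k^2-E_*|^{-1/2})$ near $E_*$, by Step 4;
- $O(1)$ if $|\operatorname{Im}k|$ stays away from zero, by a Neumann series;
- $O(1+\|N\|/|1-\Delta^2|^{1/2})$ otherwise, because the spectral projections of $M$ are $\frac12(1\pm N/\sqrt{1-\Delta^2})$.

The first two bounds are $o(1/\eta)$ when $|\Omega|\to\infty$, and they cover $E'$. So $s^2-\beta\gamma=o(\|N\|^2)$ at $E=k^2$. This forces $k-n\to0$ for some integers $n\ge1$.

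By (12), $\zeta=(k-k_0)/\sigma$ is bounded, and $(s^2-\beta\gamma)/\sigma^2$ converges to $\pi\zeta(\pi\zeta\pm2)$. Thus $\zeta$ tends to a simple root of this quadratic.

We have $\sigma=O(V_0)=O(\eta)$. On a sufficiently small fixed $\zeta$-disc about the root, it follows that

$$\|M^j\|\le C(1+\eta|j|)e^{\eta|j|/20}.$$

There (10) applies with $\|\mathcal K\|=O(\eta)$, so $S=I+O(\eta)$ and $T=\pm I+o(1)$. Hence $m=o(\sigma)$, and $\Pi/\sigma^2$ converges to the same quadratic. Its single zero in the disc is real, a contradiction.

Steps 3–5 give stability below some fixed small $\eta$, and Step 2 covers the rest for small $V_0$. ∎

The instability in (b) is a drift mode, governed by $\Gamma$ and not by the slope of the power curve. This agrees qualitatively with [5], where $\varepsilon=0$ and $0.3$ are stable, while $\varepsilon=-0.3$ is unstable at low power despite satisfying the Vakhitov–Kolokolov criterion.

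### 3.5 ASDSs

**Theorem 4.** Fix $V_0\le3$ and a sufficiently large $d$. For all small $|W_0|$, the SI gap contains a family of ASDSs that are stable at small power.

*Proof.* At $W_0=0$, let $E_0<E_1<\cdots$ be the lowest eigenvalues of $H$. Dirichlet–Neumann bracketing at $\pm\pi/2$ and the Mathieu expansion [19, Eq. 28.8.1] give, as $d\to\infty$,

$$E_j=-V_0d+(2j+1)\sqrt{V_0d}-\frac{(2j+1)^2+1}8+o(1).$$

Therefore $2E_1-E_0=E_2+1+o(1)$ lies strictly between $E_2$ and $E_3$. So two points of $\operatorname{spec}H$ can sum to $2E_1$ only if both equal $E_1$.

The eigenfunction at $E_1$ is odd. Bifurcation from a simple eigenvalue in the exponentially weighted real space $\Theta u=-u$ gives small ASDSs for all small $W_0$, as in [8].

Suppose these have nonreal eigenvalues along a sequence with power and $W_0$ tending to zero. The linearization converges in norm to a self-adjoint operator, so $\operatorname{Im}\omega\to0$.

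If $E\to\infty$, or $E$ tends to a point of a band, then $E'$ stays away from $\operatorname{spec}H$. Solutions of $H\varphi=E\varphi$ grow arbitrarily slowly nearby, so $S=I+o(1)$. Lemma 1 gives a contradiction.

Otherwise $\omega$ tends to an isolated eigenvalue of $\operatorname{diag}(H-E_1,E_1-H)$. If it is nonzero, it is simple by the nonresonance above, and stays real. If it is zero, it is double. The phase mode and the symmetry $\omega\to-\omega$ then keep both eigenvalues at zero. ∎

The instability of ASDSs found in [5] for moderate defects therefore does not extend to all defects.

## 4. Conclusion

In a shallow dual-frequency PT lattice, the entire fundamental branch in the SI gap is stable for $|W_0|<1/16$ and $\varepsilon>-0.1$, and both bounds are sharp. For every depth $V_0\le3$ and every $\varepsilon>-0.6$, the branch is stable at high power when gain and loss are weak. At $V_0=3$, PT symmetry is already broken at $W_0=0.09$, and deep defects support stable ASDSs.

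At the parameters $V_0=3$, $W_0=0.05$ of [5], we have proved that the bands are real and reduced high-power stability to nondegeneracy of the linear defect. We have not verified that condition there. Intermediate powers at this depth, first-gap solitons and nonlinear stability also remain open.
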